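# Ring scattering by a noncommutative black hole with global monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the partial wave method, at arbitrary frequency, to massless scalar waves scattered by a noncommutative black hole with a global monopole. We prove an expansion of the phase shifts to all orders in the inverse angular momentum and sum the singular part of the amplitude in closed form. The error bound is uniform down to zero frequency and zero monopole charge. The cross section is finite in the forward direction and diverges as $|\vartheta-\vartheta_0|^{-3}$ on a ring fixed by the monopole. The ratio of the inner to the outer strength of the ring is exactly $\exp[-8\pi M\omega/(1-8\pi\eta^2)^2]$. Noncommutativity first appears in the next term, which we compute. At small angles, one hypergeometric function joins the forward value, the ring and the Rutherford law. These results replace the low frequency formula previously proposed for this black hole. We also show that the usual reduced series diverges at every angle, and we give a convergent one.

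## I. INTRODUCTION

A minimal length is one of the effects expected from quantum gravity. In black hole physics it can be modelled by spreading the mass over a region of size $\sqrt\theta$, with a Gaussian [1] or a Lorentzian [2] profile, where $\theta$ is the noncommutative parameter. Scalar waves on the Lorentzian black hole have been studied in [3] and, recently, in [4].

A global monopole with symmetry breaking scale $\eta$ has a different effect: it removes a solid angle from space at all distances [5]. For a monopole without a mass term, Mazur and Papavassiliou [6] found that the scattering amplitude is singular on a ring, with equal strength on both sides. This was developed in [7, 8], and other boundary conditions at the core were considered in [9]. Most recently, Ribeiro, Carvalho and Furtado [10] treated a rigid core and wrote the amplitude as a closed form plus a convergent remainder.

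The position of the ring is the one expected from scattering theory on asymptotically conic manifolds without horizons [11]. Coulomb phases on conical backgrounds occur in nonrelativistic problems [12, 13], where small angle approximations to the partial wave sum have also been considered.

Anacleto, Brito, Campos and Passos [14] combined noncommutativity, a monopole and a horizon. With $\alpha^2=1-8\pi\eta^2$ and $\Theta=\sqrt\theta/(M\sqrt\pi)$, their result at low frequency and small angle is

$$
\frac{d\sigma}{d\Omega}\approx\frac{16M^2}{\alpha^8\vartheta^4}\,(1-2\alpha^2\Theta)^2 . \tag{1}
$$

It rests on an Ansatz in which all phase shifts with $l\ge1$ vanish. Similar calculations appear in [15, 16].

Here we derive the phase shifts from the radial equation and determine the cross section without a low frequency assumption. The main results are the amplitude (24), the ring law (27) and the small angle formula (28). They show that Eq. (1) does not hold. For $\eta\neq0$ there is no forward divergence, the low frequency cross section grows as $\omega^{-2}$, and the leading term contains no factor depending on $\theta$. To our knowledge, the ring has not previously been computed for a black hole, where the mass changes its strength and makes it asymmetric.

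Section II treats the wave problem, Sec. III compares it with null geodesics, and Sec. IV gives the conclusions. Units are such that $G=c=\hbar=k_B=1$.

## II. NONCOMMUTATIVE BLACK HOLE WITH A GLOBAL MONOPOLE

The background of [14] is

$$
ds^2=F\,dt^2-\frac{dr^2}{F}-r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad
F=\alpha^2-\frac{2M}{r}+\frac{q}{r^2},\qquad q=8M^2\Theta . \tag{2}
$$

We take $0<\alpha\le1$, $M>0$ and $8\alpha^2\Theta<1$. There is then a nondegenerate event horizon at $r_\eta=(M+\sqrt{M^2-\alpha^2q})/\alpha^2$.

Only two properties of $F$ will be used. It is smooth and positive outside a simple zero $r_\eta$, and for large $r$ it is a convergent series in $1/r$ whose first three terms are those in (2). The results therefore also hold for the untruncated Lorentzian profile and, with the appropriate $\alpha$ and $q$, for charged black holes with a cloud of strings.

Unless stated otherwise, the constants $C$ and the $O$ symbols are uniform for $0<\omega\le\omega_{\max}$ and for $(M,\theta,\eta)$ in any compact set of the black holes (2). The number $\omega_{\max}$ is arbitrary, and the set may include $\eta=0$ and $\theta=0$.

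For $\Psi=r^{-1}\mathcal R(r)Y_{lm}e^{-i\omega t}$ and $dr_*=dr/F$, the Klein-Gordon equation gives

$$
\frac{d^2\mathcal R}{dr_*^2}+(\omega^2-V)\mathcal R=0,\qquad V=F\left[\frac{l(l+1)}{r^2}+\frac{F'}{r}\right]. \tag{3}
$$

We choose the solution that is ingoing at the horizon with unit modulus. At infinity it behaves as $A_{in}e^{-i\omega r_*}+A_{out}e^{i\omega r_*}$, and flux conservation gives $|A_{in}|^2=1+|A_{out}|^2$. With the normalization of [14],

$$
S_l=e^{2i\delta_l}=(-1)^{l+1}\frac{A_{out}}{A_{in}},\qquad
f(\vartheta)=\frac1{2i\omega}\sum_{l=0}^\infty(2l+1)S_lP_l(\cos\vartheta),\qquad
\frac{d\sigma}{d\Omega}=|f|^2 . \tag{4}
$$

Since $|S_l|\le1$, the series defines a distribution on the sphere. Wherever this distribution is continuous, it equals the Abel sum. Writing $S_l-1$ in place of $S_l$ would only add a delta function at $\vartheta=0$.

The answer will depend on the three numbers

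$$
\vartheta_0=\pi\left(\frac1\alpha-1\right),\qquad
\gamma=\frac{4M\omega}{\alpha^4},\qquad
\kappa=\frac{\pi(1-\alpha^2)}{8\alpha}+\frac{3\pi\alpha}{64}(5-8\alpha^2\Theta)\gamma^2 . \tag{5}
$$

We also write $k=\omega/\alpha$, $L=l+\frac12$ and $\lambda=[\frac14+l(l+1)/\alpha^2]^{1/2}$.

### A. Phase shifts

*Reduction to a perturbed Coulomb equation.* Let $g=r\sqrt F/\alpha$, $dz=dr/g$ and $\rho=e^z$, normalized by $\alpha\rho/r\to1$. Integration gives a series that converges for large $|\rho|$,

$$
r=\alpha\rho+\frac{M}{\alpha^2}+\frac{M^2-\alpha^2q}{4\alpha^5\rho}+O(\rho^{-2}).
$$

The function $w=\sqrt{\alpha g}\,\mathcal R/r$ obeys

$$
w_{zz}=(\lambda^2-W)w,\qquad
W=\frac{k^2r^2}{F}+\frac14-\frac{(\sqrt g)_{zz}}{\sqrt g}=k^2\rho^2+\gamma k\rho+\beta+O(\rho^{-1}), \tag{6}
$$

with $\beta=3(5M^2-\alpha^2q)\omega^2/(2\alpha^8)$. Hence $u=\sqrt\rho\,w$ satisfies

$$
u''+\left[k^2+\frac{\gamma k}{\rho}-\frac{\Lambda^2-\frac14}{\rho^2}+U(\rho)\right]u=0,\qquad \Lambda^2=\lambda^2-\beta . \tag{7}
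$$

Here $U=\sum_{j\ge3}U_j\rho^{-j}$ is real and independent of $l$. We fix $\rho_0$ outside the horizon and so large that this series converges for $|\rho|\ge\rho_0/2$.

The additive constant in $r_*$ affects only the overall phase of $f$. We choose it so that $\omega r_*=k\rho+\frac\gamma2\ln2k\rho+o(1)$. Let $u_+$ be the solution of (7) asymptotic to $\exp i(k\rho+\frac\gamma2\ln2k\rho)$. Since $u/\mathcal R\to1$, on the real axis we have

$$
u=A_{in}\bar u_++A_{out}u_+ . \tag{8}
$$

Infinity is an irregular singular point of rank one. Thus $u_+$ keeps its asymptotic form in the upper half plane, where it is recessive and is determined by that form [17, Ch. 7].

*The outgoing solution at large $\lambda$.* We use the Liouville-Green method [17, Chs. 6 and 10] along a complex path that avoids the turning point. With $h=1/\lambda$ and $y=hk\rho$, Eq. (7) becomes

$$
h^2u_{yy}+Qu=0,\qquad Q=1-y^{-2}+\sum_{j\ge1}c_j\,(h/y)^j , \tag{9}
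$$

where $c_1=\gamma$, $c_2=\beta+\frac14$ and $c_j=U_jk^{j-2}$ for $j\ge3$.

Consider the ray $y=\frac12+i\tau$, $\tau\ge0$, and let $p=(1-y^{-2})^{1/2}$ with $p\to1$ at infinity. On the ray, $p$ has no zero and $\mathrm{Re}\,p\ge0$. Moreover, $\mathrm{Re}\,p\ge5^{-1/2}$ for $\tau\ge1$, and $p(\frac12)=i\sqrt3$. Define

$$
\Pi_0=p,\qquad 2p\,\Pi_j=c_jy^{-j}+i\Pi_{j-1}'-\sum_{n=1}^{j-1}\Pi_n\Pi_{j-n}. \tag{10}
$$

Then $\Pi_1=\gamma/(2y)+O(y^{-3})$, and $\Pi_j=O(y^{-2})$ for $j\ge2$ by induction. For any $N\ge3$, the sum $\Pi=\sum_{j\le N}h^j\Pi_j$ satisfies

$$
ih\Pi'-\Pi^2+Q=h^{N+1}E,\qquad |E|\le C|y|^{-2}.
$$

Put $v=e^{i\Phi}$, with

$$
\Phi(y)=\frac yh+\frac\gamma2\ln\frac{2y}{h}-\frac1h\int_y^\infty\left(\Pi-1-\frac{\gamma h}{2y'}\right)dy' ,
$$

where all integrals follow the ray. The function $v(1+\varepsilon)$ solves (9) if

$$
\varepsilon(y)=-h^{N-1}\int_y^\infty dy''\int_{y''}^\infty dy'\;\frac{v(y')^2}{v(y'')^2}\,E(y')\,[1+\varepsilon(y')]. \tag{11}
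$$

Since $\mathrm{Re}\,\Pi\ge\mathrm{Re}\,p-Ch$, for small $h$ and $\tau'\ge\tau''$ we have

$$
\left|\frac{v(y')}{v(y'')}\right|^2=\exp\left(-\frac2h\int_{\tau''}^{\tau'}\mathrm{Re}\,\Pi\,d\tau\right)\le Ce^{-(\tau'-\tau'')}.
$$

Equation (11) is therefore a contraction in the supremum norm. Its solution has $\varepsilon,\varepsilon'=O(h^{N-1})$ and vanishes at infinity, so $u_+=v(1+\varepsilon)$.

The end of the ray is the real point $\rho_1=\lambda/(2k)$. There we obtain

$$
\ln u_+=i\left[\frac\gamma2\ln\lambda+\sum_{j=0}^N\varphi_j\lambda^{1-j}\right]+O(\lambda^{1-N}),\qquad
\frac{\rho u_+'}{u_+}=-\frac{\sqrt3}{2}\lambda+O(1). \tag{12}
$$

Each $\varphi_j$ is independent of $\lambda$ and depends only on $c_1,\dots,c_j$. Moving the path to the upper side of the real axis gives $\mathrm{Im}\,\varphi_0=-b_0$, where $b_0=\int_{1/2}^1(y^{-2}-1)^{1/2}dy>0$. Thus $|u_+(\rho_1)|=e^{b_0\lambda+O(1)}$.

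*The horizon.* Write $\rho^{-1/2}u_+=ae^{i\psi}$ with $a>0$. The Wronskian and Eq. (6) give

$$
\psi_z=k/a^2,\qquad a_{zz}=(\lambda^2-W)a+k^2/a^3 .
$$

For large $\lambda$ we have $W\le3\lambda^2/4$ on $[\rho_0,\rho_1]$, so $a_{zz}\ge\lambda^2a/4$. Also, $a_z<0$ at $z_1=\ln\rho_1$ by (12). It follows that $a(z)\ge a(z_1)\cosh[\lambda(z_1-z)/2]$, and therefore

$$
|\psi(\rho_1)-\psi(\rho_0)|\le|u_+(\rho_1)|^{-2},\qquad
|u_+(\rho_0)|\ge\frac12|u_+(\rho_1)|\left(\frac{\lambda}{2k\rho_0}\right)^{(\lambda-1)/2}. \tag{13}
$$

The ingoing solution is much smaller at $\rho_0$. Let $\xi=r_*-r_*(\rho_0)\le0$ and $b_1=F'(r_\eta)>0$, so that $|V|\le C\lambda^2e^{b_1\xi}$. Up to a constant phase,

$$
\mathcal R(\xi)=e^{-i\omega\xi}+\int_{-\infty}^\xi\frac{\sin\omega(\xi-\xi')}{\omega}\,V(\xi')\mathcal R(\xi')\,d\xi'. \tag{14}
$$

The sine kernel is bounded by $\xi-\xi'$. Iteration gives $|\mathcal R(0)|\le\sum_n(C\lambda^2/b_1^2)^n/(n!)^2\le e^{C'\lambda}$.

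Now evaluate (8) at $\rho_0$ and use $|A_{in}|\ge1$ together with (13). The result is

$$
-\frac{A_{out}}{A_{in}}=\left[\frac{\bar u_+}{u_+}-\frac{u}{A_{in}u_+}\right]_{\rho_0}=e^{-2i\psi(\rho_1)}+O(e^{-b_0\lambda}). \tag{15}
$$

*The coefficients.* Equations (12) and (15) give an expansion to all orders. Its first terms involve only $\varphi_0,\varphi_1,\varphi_2$, which do not depend on $U$. We may therefore read them from the Coulomb equation, $U=0$.

For the regular Coulomb solution, the first bound in (13) extends to $\rho=0$, where $u/u_+\to0$. Hence (15) holds for this solution as well. Its amplitudes are known [18, Ch. 33]:

$$
-\frac{A_{out}}{A_{in}}=e^{-i\pi(\Lambda-1/2)}\,\frac{\Gamma(\Lambda+\frac12-\frac{i\gamma}2)}{\Gamma(\Lambda+\frac12+\frac{i\gamma}2)}=e^{-i\pi(\Lambda-1/2)}\Lambda^{-i\gamma}\,[1+O(\Lambda^{-2})]. \tag{16}
$$

The definitions give $\pi(L-\Lambda)=-\vartheta_0L+\kappa/L+O(L^{-3})$. We conclude that, for every $N\ge2$,

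$$
\boxed{\,S_l=\alpha^{i\gamma}e^{-i\vartheta_0L}L^{-i\gamma}\left[1+\frac{i\kappa}{L}+\sum_{j=2}^{N-1}\frac{s_j}{L^j}+O(L^{-N})\right]} \tag{17}
$$

with uniformly bounded coefficients $s_j$. Because $|S_l|\le1$, the estimate holds for all $l\ge0$ after enlarging the constant.

For $\eta\ne0$ the phase shifts grow linearly with $l$ at every frequency, so the waves with $l\ge1$ cannot be discarded.

### B. Reduced series

Let $a_l^{(0)}=(2l+1)S_l$. The Legendre recurrence gives

$$
(\mu-\cos\vartheta)^nf=\frac1{2i\omega}\sum_la_l^{(n)}P_l(\cos\vartheta),\qquad
a_l^{(n+1)}=\mu a_l^{(n)}-\frac{l+1}{2l+3}a_{l+1}^{(n)}-\frac{l}{2l-1}a_{l-1}^{(n)} . \tag{18}
$$

The choice $\mu=1$ is the reduction of Yennie, Ravenhall and Wilson [19], used in [14–16].

Suppose that $e^{i\vartheta_0L}a_l^{(n)}$ has an asymptotic expansion in the powers $L^{\nu},L^{\nu-1},\dots$. Then so does $e^{i\vartheta_0L}a_l^{(n+1)}$, and its leading coefficient is the previous one multiplied by $\mu-\cos\vartheta_0$. For $\mu=1$ and $\cos\vartheta_0\ne1$, Eq. (17) thus yields

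$$
|a_l^{(n)}|\sim2L\,(1-\cos\vartheta_0)^n . \tag{19}
$$

The sequence $\sqrt l\,P_l(\cos\vartheta)$ does not tend to zero for any $\vartheta$. Hence the usual reduced series has unbounded terms, and it diverges at every angle and every order. For a weak monopole the factor $(1-\cos\vartheta_0)^n$ is very small, so a truncated sum can conceal this.

For $\mu=\cos\vartheta_0$ the leading term cancels at each step, and

$$
a_l^{(n)}=O(L^{1-n}). \tag{20}
$$

This series converges absolutely and uniformly for $n\ge3$. Since $|\partial_\vartheta^jP_l(\cos\vartheta)|\le l^j$, it can be differentiated $j$ times when $n\ge j+3$. Therefore $f$ is smooth away from the ring $\cos\vartheta=\cos\vartheta_0$. In particular, for $\frac12<\alpha<1$ the cross section is finite at $\vartheta=0$.

### C. Differential scattering cross section

As in [6, 10], we subtract series that can be summed exactly. The factor $L^{-i\gamma}$ in (17) requires a generating function of complex order. Let

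$$
s=2-i\gamma,\qquad c=i\kappa-\tfrac12(1-i\gamma)^2,\qquad e^{i\chi}=\alpha^{i\gamma}e^{-i\vartheta_0/2}.
$$

Stirling's formula gives $\Gamma(l+s)/l!=L^{s-1}[1+(s-1)^2/(2L)+\cdots]$. Thus (17) can be written as

$$
LS_l=e^{i\chi}e^{-i\vartheta_0l}\left[\frac{\Gamma(l+s)}{l!}+c\,\frac{\Gamma(l+s-1)}{l!}+e_l\right],\qquad e_l=c'L^{-1-i\gamma}+O(L^{-2}), \tag{21}
$$

with $c'$ bounded. Define

$$
Z_\pm=1-e^{-i(\vartheta_0\pm\vartheta)},\qquad \zeta=\frac{Z_-}{Z_+},\qquad
Z(\varphi)=Z_+\sin^2\frac\varphi2+Z_-\cos^2\frac\varphi2 .
$$

Away from the ring all the $Z$'s have positive real part, and we use principal branches. Laplace's integral for the Legendre polynomials reads

$$
e^{-i\vartheta_0l}P_l(\cos\vartheta)=\frac1\pi\int_0^\pi[1-Z(\varphi)]^l\,d\varphi . \tag{22}
$$

The binomial series and Euler's integral then give the Abel sum

$$
K_s\equiv\sum_l\frac{\Gamma(l+s)}{l!}e^{-i\vartheta_0l}P_l(\cos\vartheta)=\frac{\Gamma(s)}\pi\int_0^\pi Z^{-s}d\varphi=\Gamma(s)Z_+^{-s}\,{}_2F_1\!\left(s,\tfrac12;1;1-\zeta\right), \tag{23}
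$$

which is a form of a classical generating function [20].

It remains to bound the contribution of $e_l$. For $|t|\le1$ and $t\ne1$, split $\sum e_lt^l$ at $l\approx2/|1-t|$. Bound the first part term by term, and sum the term in $c'$ by parts in the second. This gives

$$
\Big|\sum_le_lt^l\Big|\le C\ln\frac4{|1-t|}.
$$

By (22), we must average this bound over $t=1-Z(\varphi)$. Put $D_\pm=\sqrt{Z_+}\pm\sqrt{Z_-}$, so that $4Z=(D_+-D_-e^{i\varphi})(D_+-D_-e^{-i\varphi})$. The two square roots have arguments in $(-\pi/4,\pi/4)$. Hence $|D_-|\le|D_+|$ and $|D_+|^2\ge|Z_+|+|Z_-|$. By Jensen's formula, the average of $\ln|Z|$ is $\ln(|D_+|^2/4)$.

We have proved that, at every angle away from the ring,

$$
\boxed{\,f(\vartheta)=\frac{e^{i\chi}}{i\omega}\big[K_s+cK_{s-1}+\mathcal E\big],\qquad |\mathcal E|\le C\ln\frac{16}{|Z_+|+|Z_-|}\,} \tag{24}
$$

For $0<\vartheta_0<\pi$ the remainder is bounded on the whole sphere, including the neighbourhood of the ring. As $\vartheta$ and $\vartheta_0$ tend to zero together, it grows at most logarithmically.

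We now take $\frac12<\alpha<1$ and let $x=\vartheta-\vartheta_0\to0$. In this limit the estimates are uniform for $\vartheta_0$ in compact subsets of $(0,\pi)$. The connection formula [18, §15.10] is

$$
{}_2F_1\!\left(s,\tfrac12;1;1-\zeta\right)=\frac{\Gamma(s-\frac12)\,\zeta^{1/2-s}}{\sqrt\pi\,\Gamma(s)}\,{}_2F_1\!\left(1-s,\tfrac12;\tfrac32-s;\zeta\right)+\frac{\Gamma(\frac12-s)}{\sqrt\pi\,\Gamma(1-s)}\,{}_2F_1\!\left(s,\tfrac12;s+\tfrac12;\zeta\right). \tag{25}
$$

Applying it to both terms of (24), we find

$$
i\omega e^{-i\chi}f=\frac{\Gamma(\frac32-i\gamma)}{\sqrt{\pi Z_+}}\,Z_-^{-3/2+i\gamma}\left[1+\frac{(1-i\gamma)\zeta+2cZ_-}{1-2i\gamma}+O(|x|^{3/2})\right]. \tag{26}
$$

Up to $O(x^2)$ we have $Z_-=-ix$ and $\zeta=-\frac x2(\cot\vartheta_0+i)$. The real part of the fraction in the brackets is then

$$
x\left[\frac\gamma2+\frac{4\kappa-(1+2\gamma^2)\cot\vartheta_0}{2(1+4\gamma^2)}\right]+O(x^2).
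$$

The remaining factors are

$$
\big|\Gamma(\tfrac32-i\gamma)\big|^2=\frac{\pi(\gamma^2+\frac14)}{\cosh\pi\gamma},\qquad
\frac1{|Z_+|}=\frac{1+\frac x2\cot\vartheta_0+O(x^2)}{2\sin\vartheta},
$$

$$
\big|Z_-^{-3/2+i\gamma}\big|^2=\frac{e^{\pm\pi\gamma-\gamma x}}{|x|^3}\,[1+O(x^2)].
$$

The upper sign applies outside the ring, $x>0$, and the lower sign inside. Multiplying these expressions gives

$$
\boxed{\,\frac{d\sigma}{d\Omega}=\left(\frac{16M^2}{\alpha^8}+\frac1{4\omega^2}\right)\frac{1}{1+e^{\mp2\pi\gamma}}\;\frac{1}{|x|^3\sin\vartheta}\left[1+\frac{4\kappa-\frac12\cot\vartheta_0}{1+4\gamma^2}\,x+O(|x|^{3/2})\right]} \tag{27}
$$

In particular,

$$
\lim_{x\to0^+}\frac{(d\sigma/d\Omega)(\vartheta_0-x)}{(d\sigma/d\Omega)(\vartheta_0+x)}=e^{-\omega/T_0},\qquad T_0=\frac{\alpha^4}{8\pi M}.
$$

For $\theta=0$, $T_0$ is the Hawking temperature. The ratio is nevertheless a purely classical effect of the $1/r$ term in $F$, and it keeps the same value for $\theta\ne0$.

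Noncommutativity enters the brackets of (27) through the term $-\frac{3\pi}{2}\alpha^3\Theta\gamma^2x/(1+4\gamma^2)$. It lowers the cross section just outside the ring and raises it just inside. For $\gamma\to0$, the leading term of (27) becomes $1/(8\omega^2|x|^3\sin\vartheta_0)$ on both sides, which is the known result for a monopole without mass [6, 7].

### D. Small angles and low frequencies

For a weak monopole, $\vartheta_0\approx4\pi^2\eta^2$ is itself small. Let $\Sigma=\vartheta+\vartheta_0\to0$, with no restriction on $\vartheta/\vartheta_0\neq1$. Then

$$
Z_+=i\Sigma\,e^{O(\Sigma)},\qquad \zeta=\zeta_0\,e^{O(\Sigma)},\qquad \zeta_0=\frac{\vartheta_0-\vartheta}{\Sigma},
$$

where $\arg\zeta_0=0$ inside the ring and $\arg\zeta_0=-\pi$ outside.

Denote the left side of (25) by $H(\zeta)$. In the region $0<|\zeta|\le1$, $-\pi\le\arg\zeta\le\pi/2$, its only singular behaviour is at $\zeta=0$. By (25), $|H|+|\zeta H'|\le C|\zeta|^{-3/2}$ there. Similarly, $K_{s-1}=O(\Sigma^{-1}|\zeta|^{-1/2})$, while $\mathcal E=O(|\ln\Sigma|)$. Equation (24) becomes

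$$
i\omega e^{-i\chi}f=\Gamma(s)(i\Sigma)^{-s}\big[H(\zeta_0)+O(\Sigma|\zeta_0|^{-3/2})\big].
$$

Using $|\Gamma(s)|^2=\pi\gamma(1+\gamma^2)/\sinh\pi\gamma$ and $|i^{-s}|^2=e^{-\pi\gamma}$, we arrive at

$$
\boxed{\,\frac{d\sigma}{d\Omega}=\frac{2\pi\gamma\,(1+\gamma^2)}{(e^{2\pi\gamma}-1)\,\omega^2\Sigma^4}\left|{}_2F_1\!\left(2-i\gamma,\tfrac12;1;\frac{2\vartheta}{\Sigma}+i0\right)+O\!\left(\frac{\Sigma^{5/2}}{|\vartheta-\vartheta_0|^{3/2}}\right)\right|^2} \tag{28}
$$

This formula takes the place of Eq. (1). The parameter $\theta$ appears only in its error term.

For $\vartheta=0$, the hypergeometric function equals one, and

$$
\frac{d\sigma}{d\Omega}\bigg|_{\vartheta=0}=\frac{2\pi\gamma(1+\gamma^2)}{(e^{\omega/T_0}-1)\,\omega^2\vartheta_0^4}\,[1+O(\vartheta_0)]. \tag{29}
$$

For $\vartheta_0/\vartheta\to0$, we need the value of $H$ at $\zeta_0=e^{-i\pi}$. Euler's integral gives

$$
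\Gamma(s)\,i^{-s}H(e^{-i\pi})=\frac{\Gamma(s)}{\pi}\int_0^\pi(i\cos\varphi)^{-s}d\varphi=\frac{2^{s-1}\Gamma(s/2)}{\Gamma(1-s/2)}
$$

for $0<\mathrm{Re}\,s<1$, and the equality of the outer members extends by analytic continuation. At $s=2-i\gamma$ the modulus is $\gamma$. Thus, at fixed $\gamma>0$ and in the limit $\vartheta_0\ll\vartheta\ll1$,

$$
\frac{d\sigma}{d\Omega}\sim\frac{16M^2}{\alpha^8\vartheta^4}. \tag{30}
$$

The Rutherford behaviour in (1) is therefore recovered far outside the ring, but without the factor $(1-2\alpha^2\Theta)^2$. This factor was responsible for the nonzero limit proportional to a minimum mass found in [14]. For $\eta=0$, Eq. (30) agrees with the known independence of the leading term from the $1/r^2$ part of the metric [21].

For $\gamma\to0$, we use ${}_2F_1(2,\frac12;1;X)=(1-X/2)(1-X)^{-3/2}$. The leading term of (28) becomes

$$
\frac{\vartheta_0^2}{\omega^2\,|\vartheta^2-\vartheta_0^2|^3}, \tag{31}
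$$

which grows as $\omega^{-2}$ and does not contain $M$.

The low frequency limit can also be taken without assuming a small angle. Fix the black hole and $l$, and let $k\to0$, so that $\gamma\to0$ and $\Lambda\to\lambda\ge\frac12$. With $B=k\rho/(1+k\rho)$, the regular and irregular Coulomb functions are bounded by $CB^{1/2+\Lambda}$ and $CB^{1/2-\Lambda}$, respectively. At fixed $\rho$, after multiplication by $(k\rho)^{-1/2-\Lambda}$ and $(k\rho)^{\Lambda-1/2}$, they tend to positive constants [18, Ch. 33].

Write the Volterra equation for $u_+$ on $[\rho_0,\infty)$, with $U$ as the perturbation of the Coulomb equation. In terms of $u_+/B^{1/2-\Lambda}$, its kernel is bounded by the integrable function $C\rho'|U(\rho')|\le C'\rho'^{-2}$, uniformly in $k$. By dominated convergence,

$$
k^{\Lambda-1/2}e^{-i\pi(\lambda-1/2)/2}\,u_+
$$

tends, together with its derivative, to a nonzero real static solution for which $\mathcal R/r$ vanishes at infinity.

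By (14), the ingoing solution tends to the static solution that is regular at the horizon. For this solution $R=\mathcal R/r$ is positive and nondecreasing, since $(r^2FR')'=l(l+1)R$. The two static solutions are thus independent. Equation (8), evaluated through Wronskians at $\rho_0$, gives

$$
-\frac{A_{out}}{A_{in}}=\frac{u\bar u_+'-u'\bar u_+}{uu_+'-u'u_+}\longrightarrow e^{-i\pi(\lambda-1/2)} .
$$

Hence $S_l\to e^{i\pi(L-\lambda)}$. The uniform bound (20) with $n=3$ allows us to pass to the limit in the series. At every angle away from the ring,

$$
\lim_{\omega\to0}\omega^2\frac{d\sigma}{d\Omega}=\Big|\sum_{l=0}^\infty L\,e^{i\pi(L-\lambda)}P_l(\cos\vartheta)\Big|^2 , \tag{32}
$$

with the sum understood as in (4). This is the cross section of the pointlike monopole [6, 10], independent of both $M$ and $\theta$.

## III. NULL GEODESICS AND CLASSICAL ANALYSIS

Geodesics provide an independent check of $\vartheta_0$, $\gamma$ and the part of $\kappa$ that depends on the mass. An equatorial light ray with impact parameter $b$ obeys

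$$
\left(\frac{dr}{d\phi}\right)^2=\frac{r^4}{b^2}-r^2F .
$$

The rescaling $\tilde\phi=\alpha\phi$, familiar for monopole black holes [5, 22], turns this into the Reissner-Nordström orbit equation. The mass is $M/\alpha^2$, the squared charge is $q/\alpha^2$, and the impact parameter is $\alpha b$.

For mass $m$, squared charge $Q_e^2$ and impact parameter $\tilde b$, the total angle swept is $\pi+4m/\tilde b+3\pi(5m^2-Q_e^2)/(4\tilde b^2)+O(\tilde b^{-3})$ [21]. The deflection in our case is therefore

$$
\vartheta=\vartheta_0+\frac{4M}{\alpha^4b}+\frac{3\pi M^2(5-8\alpha^2\Theta)}{4\alpha^7b^2}+O(b^{-3}). \tag{33}
$$

The constant $\vartheta_0$ is absent from the deflection angle used in [14]. With $L=\omega b$, Eq. (33) agrees with $-d(\arg S_l)/dL$ from (17), apart from the first term of $\kappa$. That term contributes $O(\omega^{-2})$ at fixed $b$.

The rays with large $b$ approach the ring from outside. Inverting (33), we find their contribution for $x>0$:

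$$
\frac{d\sigma_{clas}}{d\Omega}=\frac{b}{\sin\vartheta}\left|\frac{db}{d\vartheta}\right|=\frac{16M^2}{\alpha^8x^3\sin\vartheta}\left[1+\frac{3\pi\alpha}{64}(5-8\alpha^2\Theta)\,x+O(x^2)\right]. \tag{34}
$$

Both coefficients are the limits of those in (27) as $\gamma\to\infty$. None of these rays reaches $x<0$. The inner side of the ring is a diffraction effect, and its coefficient in (27) vanishes exponentially in the same limit.

## IV. CONCLUSIONS

We have derived the scalar scattering amplitude of a noncommutative black hole with a global monopole in closed form, up to a controlled remainder, at arbitrary frequency. The monopole moves the singularity from the forward direction to a ring. The mass increases the total strength of the ring and divides it between the two sides with the weights $1/(1+e^{\mp\omega/T_0})$. Noncommutativity leaves the position and the leading strength unchanged, and first contributes at relative order $\vartheta-\vartheta_0$.

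Equation (28) describes the whole small angle region. It reduces to the pointlike monopole at low frequency and to the Rutherford law far outside the ring. For other angles, the series (18) with $\mu=\cos\vartheta_0$ provides a convergent representation.

Our estimates assume a nondegenerate horizon and are uniform on bounded frequency intervals, but not as $\omega\to\infty$. They concern the far field amplitude of a monopole of infinite extent. The absorption cross section and the shadow studied in [14] are not addressed here.
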